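# Lasso support recovery from one leave-one-out identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dossal, Chabanol, Peyré and Fadili proved that the Lasso recovers the signed support of a sparse vector from Gaussian measurements with bounded noise, up to the sharp sparsity level $n/(2\log p)$. We give a short, self-contained proof. One identity turns the estimate on the support, which is the long part of the original proof, into the Gaussian estimate already needed off the support. The only tail bounds used are those of a normal variable and a chi-square variable. The proof also improves the failure probability and lowers the constant in the signal-strength condition from 5.5 to 2, which is optimal.

## 1. The theorem

Let $n<p$, and let $A\in\mathbb R^{n\times p}$ have independent $N(0,1/n)$ entries and columns $a_1,\dots,a_p$. Fix $x\in\mathbb R^p$ with support $I$ of size $k$. Fix $\varepsilon>0$ and $w\in\mathbb R^n$ with Euclidean norm $\|w\|\le\varepsilon$. Given $y=Ax+w$, the Lasso minimizes
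$$F(z)=\tfrac12\|y-Az\|^2+\gamma\|z\|_1 .$$
We say that *recovery holds* if $F$ has a unique minimizer, and this minimizer has the same support and signs as $x$. Throughout, $\alpha,\beta\in[0,1)$ are fixed and
$$k\le\frac{\alpha\beta n}{2\log p},\qquad \gamma=\frac{\varepsilon}{\sqrt{1-\alpha}}\sqrt{\frac{2\log p}{n}}. \tag{1}$$

The main theorem of Dossal, Chabanol, Peyré and Fadili is the following.

**Theorem A** ([4, Theorem 1]). *Suppose that $p>e^{1/(2(1-\sqrt\beta))}$ and that $|x_i|\ge5.5\,\gamma$ for all $i\in I$. Then recovery holds with probability tending to $1$ as $n\to\infty$.*

We prove a stronger, non-asymptotic statement.

**Theorem 1.** *Let $\beta<\theta<1-k/n$, and put $\delta=\alpha(1-\beta/\theta)$. If $|x_i|\ge2\gamma/\theta$ for all $i\in I$, then recovery fails with probability at most*
$$\frac{p^{-\delta}}{\sqrt{\pi\log p}}+(k+1)\,e^{-n(1-\theta-k/n)^2/4}. \tag{2}$$

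To deduce Theorem A, take $\theta=(1+\beta)/2$, so that $2/\theta\le4$. The hypothesis on $p$ gives $k/n\le\alpha\beta(1-\sqrt\beta)<1-\theta$, so Theorem 1 applies for every $n$. As $n\to\infty$ we have $p\to\infty$ and $k/n\to0$, so (2) tends to $0$.

## 2. Previous work and what is new

The standard approach goes back to Fuchs [7] and Wainwright [12]. Let $s=(\operatorname{sign}x_i)_{i\in I}$, let $A_I$ consist of the columns indexed by $I$, and put $G=A_I^{\mathsf T}A_I$. The only possible minimizer with the correct support and signs is $x+h$, where $h$ is supported on $I$ and
$$h_I=G^{-1}A_I^{\mathsf T}w-\gamma G^{-1}s .$$
Two things must be checked. Off the support, each column must have inner product less than $\gamma$ in absolute value with the residual. On the support, $h$ must be too small to change a sign.

The first check is short, because the residual is independent of the columns outside $I$. Candès and Recht [2] give a particularly simple version for noiseless basis pursuit, where the second check does not arise.

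The second check is where the work lies. The proof in [4] bounds the two terms of $h_I$ separately in the sup-norm, and seven of its nine auxiliary lemmas serve this purpose. They involve the signs of the entries of an inverse Wishart matrix, both extreme Wishart eigenvalues, Rademacher sums and concentration on the sphere. Wainwright [12], who established the threshold $n\approx2k\log(p-k)$ for random noise, also treats the two terms separately. Later work such as [11, 3] builds on his argument.

Leaving out one column is a known technique in regression [5, 9]. The closest result is due to Li [10, Lemma 3.1], who uses it to prove support inclusion together with a sup-norm error bound for the Lasso. Bellec and Zhang [1, Theorem 5.1] give another sup-norm bound. These results allow correlated designs but assume random noise. Li's lemma also requires sufficiently large, unspecified constants in the sample size and the penalty, so it does not give Theorem A.

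**What is new** is a proof in which the two checks are the same estimate. Identity (5) below, a variant of the classical partial regression formula [6], attaches one conditionally Gaussian variable $Z_j$ to each of the $p$ columns. The event $\max_j|Z_j|<\gamma$ then serves for both checks. The denominators in the identity have the same chi-square law that the first check already uses. Thus none of the seven lemmas is needed, and no eigenvalue estimate or other random matrix theorem takes their place.

Step 2 below is the standard optimality certificate. The rotation argument in Step 3 is classical, and we use it as in [2].

## 3. Proof of Theorem 1

Since $k<n$, the columns of $A_I$ are almost surely linearly independent, and we assume that they are. For $J\subseteq I$, define:

- $V_J=\operatorname{span}\{a_i:i\in J\}$, and $P_J$, the orthogonal projection onto $V_J^\perp$;
- $d_J$, the shortest vector satisfying $\langle a_i,d_J\rangle=s_i$ for all $i\in J$;
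- $r_J=P_Jw+\gamma d_J$.

The vector $r_J$ depends only on the columns indexed by $J$. By minimality, $d_J\in V_J$ and $\|d_J\|\le\|d_I\|$. Hence
$$\langle a_i,r_J\rangle=\gamma s_i\quad(i\in J), \tag{3}$$
$$\|r_J\|^2\le\varepsilon^2+\gamma^2\|d_I\|^2. \tag{4}$$
Finally, put
$$Z_j=\langle a_j,r_{I\setminus\{j\}}\rangle\quad(1\le j\le p),\qquad D_i=\|P_{I\setminus\{i\}}a_i\|^2\quad(i\in I).$$

### Step 1. The identity

Since $w-r_I\in V_I$, we can write $r_I=w-Ah$ with $h$ supported on $I$. Fix $i\in I$ and let $J=I\setminus\{i\}$. By (3), $r_J-r_I$ is orthogonal to $V_J$. Therefore
$$r_J-r_I=P_J(r_J-r_I)=P_Jw-P_J(w-Ah)=h_i\,P_Ja_i .$$
Taking the inner product with $a_i$ gives
$$\boxed{\,h_i=\frac{Z_i-\gamma s_i}{D_i}\,} \tag{5}$$

### Step 2. Recovery holds if every $|Z_j|<\gamma$ and every $D_i\ge\theta$

By (5), $|h_i|<2\gamma/\theta\le|x_i|$ for $i\in I$. So $\hat x=x+h$ has the support and signs of $x$. Its residual is $y-A\hat x=r_I$, and (3) gives $\langle A\hat x,r_I\rangle=\gamma\|\hat x\|_1$. Expanding the square, we get for every $z$
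$$F(z)-F(\hat x)=\tfrac12\|A(z-\hat x)\|^2+\sum_{j=1}^p\bigl(\gamma|z_j|-\langle a_j,r_I\rangle z_j\bigr).$$
Here $\langle a_j,r_I\rangle$ equals $\pm\gamma$ for $j\in I$, and equals $Z_j\in(-\gamma,\gamma)$ for $j\notin I$. So every term on the right is nonnegative. If they all vanish, then $z$ is supported on $I$ and $Az=A\hat x$, which forces $z=\hat x$. Thus $\hat x$ is the unique minimizer.

### Step 3. One chi-square bound

Let $E$ be the event that $\|d_I\|^2\le k/\theta$ and that $D_i\ge\theta$ for all $i\in I$. We claim that
$$\mathbb P(E^c)\le(k+1)\,e^{-n(1-\theta-k/n)^2/4}. \tag{6}$$
This is trivial if $k=0$, so let $k\ge1$.

The projection $P_{I\setminus\{i\}}$ has rank $m=n-k+1$ and is independent of $a_i$. Hence $nD_i\sim\chi^2_m$.

Next, $d_I=A_IG^{-1}s$ gives $\|d_I\|^2=s^{\mathsf T}G^{-1}s$, while the Schur complement formula gives $1/D_i=(G^{-1})_{ii}$. For any fixed orthogonal matrix $U$, the matrix $A_IU$ has the same law as $A_I$. So for fixed $v$, the law of $v^{\mathsf T}G^{-1}v$ depends only on $\|v\|$. As $\|s\|^2=k$, the variable $k/\|d_I\|^2$ has the same law as $D_i$.

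It follows that $\mathbb P(E^c)\le(k+1)\,\mathbb P(\chi_m^2<\theta n)$. For $\lambda\ge0$ we have
$$\mathbb E e^{-\lambda\chi^2_m}=(1+2\lambda)^{-m/2}\le e^{-m\lambda+m\lambda^2}.$$
Markov's inequality with $\lambda=u/(2m)$ gives the usual bound $\mathbb P(\chi^2_m<m-u)\le e^{-u^2/(4m)}$ for $u>0$. Take $u=m-\theta n\ge n(1-\theta-k/n)$ and use $m\le n$ to obtain (6).

### Step 4. One Gaussian bound

On $E$, (4) and (1) show that every $J\subseteq I$ satisfies
$$\|r_J\|^2\le\varepsilon^2+\frac{\gamma^2k}{\theta}\le\frac{\gamma^2n}{2\log p}\Bigl(1-\alpha+\frac{\alpha\beta}{\theta}\Bigr)=\frac{(1-\delta)\gamma^2n}{2\log p}=:R^2 .$$
For every $j$, whether or not it lies in $I$, the column $a_j$ is independent of $r_{I\setminus\{j\}}$. Given that vector, $Z_j$ is centered normal with variance $\|r_{I\setminus\{j\}}\|^2/n$. So, with $g\sim N(0,1)$ and $t=\gamma\sqrt n/R$,
$$\mathbb P\bigl(E,\ |Z_j|\ge\gamma\bigr)\le\mathbb P\bigl(\|r_{I\setminus\{j\}}\|\le R,\ |Z_j|\ge\gamma\bigr)\le\mathbb P(|g|\ge t).$$
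Since $t^2=2\log p/(1-\delta)\ge2(1+\delta)\log p$,
$$\mathbb P(|g|\ge t)\le\sqrt{\frac2\pi}\,\frac{e^{-t^2/2}}{t}\le\frac{p^{-1-\delta}}{\sqrt{\pi\log p}} .$$
Sum over the $p$ values of $j$ and add (6). By Step 2, recovery fails with probability at most (2). ∎

This completes the proof of Theorem 1, and hence of Theorem A. The remaining sections are complements.

## 4. Comparison of the probability bounds

After Theorem A, the authors of [4] record the failure bound
$$\tfrac12e^{-0.7\sqrt{\log n}}+\frac1{2\sqrt{\pi\log p}}+\text{lower-order terms}.$$
For $\alpha>0$ and $\theta=(1+\beta)/2$ we have $\delta>0$, and (2) is $O(p^{-\delta}+e^{-cn})$ for some $c>0$. This implies their bound and improves it to a polynomial rate.

For $\alpha=0$ the signal is zero. If $\|w\|=\varepsilon$, the failure probability is then exactly
$$1-\bigl(1-\mathbb P(|g|>\sqrt{2\log p})\bigr)^p\sim\frac1{\sqrt{\pi\log p}}.$$
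In this degenerate case the first term of (2) is therefore asymptotically exact, and the factor $\frac12$ in the second term printed in [4] has to be dropped.

The bound (2) is also useful at finite sizes. One experiment in [4] has $(n,p)=(8000,32000)$ and $\alpha=\beta=0.8$. With $\theta=0.89$, Theorem 1 gives recovery with probability above $0.92$ whenever $\min_{i\in I}|x_i|\ge2.25\gamma$. The explicit bound in [4, §3.3] is vacuous at these values.

## 5. The optimal constant is 2

The experiments in [4, §6] suggested that 5.5 could be replaced by about 2. This is also what soft thresholding predicts, namely a bias of $\gamma$ plus noise of size up to $\gamma$; compare the phase diagram in [8]. Identity (5) confirms it.

**Proposition 2.** *Theorem A is true with $2$ in place of $5.5$. For every $c\in(0,2)$, there are $\alpha,\beta$ for which it is false with $c$ in place of $5.5$.*

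*Proof.* **The constant 2 suffices.** If $\alpha=0$, then $I$ is empty and Theorem 1 applies. If $\alpha>0$, fix $\theta\in(\beta,1)$ so close to $1$ that $1+\sqrt{1-\delta}\le2\theta$. This is possible because $\delta\to\alpha(1-\beta)>0$ as $\theta\to1$.

Run Step 4 with the threshold $\gamma\sqrt{1-\delta}$ for $|Z_j|$, so that $t=\sqrt{2\log p}$. With probability tending to $1$, the event $E$ holds and every $|Z_j|<\gamma\sqrt{1-\delta}$. Then (5) gives $|h_i|<2\gamma$, and the argument of Step 2 applies.

**No smaller constant suffices.** Choose $\alpha,\beta\in(0,1)$ with $c<1+\sqrt{1-\alpha}$. Take
$$p=2n,\qquad k=\lfloor n/\log^2n\rfloor,\qquad\|w\|=\varepsilon=1,\qquad x_i=c\gamma\quad(i\in I).$$
For large $n$, both (1) and the hypothesis on $p$ hold. For every $J\subseteq I$,
$$\|r_J-w\|\le\gamma\|d_I\|+\|w-P_Iw\| .$$
By Step 3, the first term is $O(1/\sqrt{\log n})$ with probability tending to $1$. The square of the second has mean $k/n$, because $V_I$ is a uniformly random $k$-dimensional subspace. So with probability tending to $1$, all the norms $\|r_J-w\|$ are at most $\eta=(\log n)^{-1/4}$.

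Apply the argument of Step 4 to the vectors $r_{I\setminus\{i\}}-w$. With probability tending to $1$,
$$\max_{i\in I}|Z_i-\langle a_i,w\rangle|\le\eta\sqrt{2\log p/n}=o(\gamma).$$
The $k$ variables $\langle a_i,w\rangle$ are independent $N(0,1/n)$, so their minimum divided by $\sqrt{2\log k/n}$ tends to $-1$ in probability. As $\log k\sim\log p$, it follows that $\min_{i\in I}Z_i/\gamma\to-\sqrt{1-\alpha}$ in probability.

Each $D_i$ has mean $1-o(1)$ and variance at most $2/n$. Since $k/n\to0$, Chebyshev's inequality and a union bound give $\max_i|D_i-1|\to0$ in probability. By (5),
$$\min_{i\in I}h_i/\gamma\ \longrightarrow\ -1-\sqrt{1-\alpha}<-c\qquad\text{in probability}.$$
So $x+h$ has a negative entry with probability tending to $1$.

If recovery holds, however, the minimizer $z$ is supported on $I$ and positive there. Differentiating $F$ in those coordinates gives $A_I^{\mathsf T}(y-Az)=\gamma s$, whose only solution supported on $I$ is $x+h$. Hence the probability of recovery tends to $0$. ∎
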